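\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\LCA}{\mathsf{LCAb}}
\newcommand{\TAb}{\mathsf{TAb}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Codiv}{\mathsf{Codiv}}
\newcommand{\Cb}{\mathsf{C}^b}
\newcommand{\Kb}{\mathsf{K}^b}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\adeles}{\mathbb{A}}
\newcommand{\finadeles}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\solenoid}{\mathbb{Q}^{\vee}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
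\newcommand{\Homb}{\mathrm{Hom}^{\bullet}}
\newcommand{\RHom}{\mathrm{RHom}}

\begin{document}

\title[Derived Hom for LCA groups]{A short construction of the derived Hom\\
for locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hoffmann and Spitzweck constructed a derived Hom-functor on bounded complexes of locally compact
  abelian (LCA) groups, taking values in the derived category of abelian Hausdorff groups. We give a
  short elementary proof of their theorem, for the same functor and in the same generality. The
  idea is to prove first that the relevant differentials are open, and to deduce exactness from this.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of N. Hoffmann and M. Spitzweck
\cite[Thm. 4.8]{hs}, which derives the topological $\Hom$-functor on LCA groups. They resolve the
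first variable by a complex $C$ of codivisible groups and the second by a complex $D$ of divisible
groups, and they correct $\Homb(C,D)$ by a discrete term built from the sequence
$\rationals \to \adeles \to \solenoid$. What has to be proved is that the corrected complex is
strictly exact whenever $C$ or $D$ is.

In \cite{hs}, this rests on a canonical filtration of LCA groups by `types', a seven-step filtration of
short exact sequences, and acyclicity results for groups in which one type is missing. The correction
term is then computed in terms of types, and the general case follows by induction on a rank whose
finiteness is proved in an abelian envelope of the category. Later, Clausen and Scholze
\cite[Lecture IV]{scholze} computed derived $\Hom$-complexes of LCA groups in a different target
category, that of condensed abelian groups; they use the Breen--Deligne resolution. For developments in
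the setting of Polish groups, see \cite{ccl, lupini}. We know of no proof of the theorem as stated
other than the original one.

None of these tools is needed here. Let $C$ be one codivisible group, and let $D$ be strictly exact.
Although $\Homb(C,D)$ need not be exact, we show directly that \emph{every small cocycle in it is the
coboundary of a small cochain}. Since the correction term is discrete, this settles the topological half
of the problem. It also does most of the algebraic half: cocycles on $\reals$, $\integers_p$ or
$\adeles$ can be rescaled until they are small, and cocycles on a product are small away from finitely
many factors. Only $C = \solenoid$ remains, and for this group the correction term can be read off.

The definition of the functor and the use of divisible and codivisible resolutions are due to \cite{hs}.
From there we also take the devices of exhausting a group by compactly generated open subgroups, and of
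extending homomorphisms and topologies from open subgroups. No result of \cite{hs} is assumed.

The text is organized as follows: Section \ref{complexes} lists the classical facts that we use and
provides the resolutions. Section \ref{openness} proves the statement about small cocycles and draws its
consequences for cohomology. Section \ref{derived} deduces the theorem, and adds a short verification
that the resulting functor computes the morphisms in the derived category.

\section{Strictly exact complexes and resolutions} \label{complexes}

Let $\TAb$ be the category of abelian Hausdorff groups and continuous homomorphisms, and let $\LCA$ be
the full subcategory of locally compact ones. The group $A$ with the discrete topology is written
$A_{\disc}$. For $A, B \in \LCA$, we give $\Hom(A,B) \in \TAb$ the compact-open topology, and we put
$A^{\vee} := \Hom(A, \reals/\integers)$. Lie groups may have arbitrarily many components. We use the
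following classical facts.

\begin{itemize}
  \item[(F1)] The functor $A \mapsto A^{\vee}$ is an involutive anti-equivalence of $\LCA$. It exchanges
  closed embeddings with open surjections, and direct sums of discrete groups with products of compact
  groups; the dual of a discrete torsionfree group is connected \cite[\S\S 23, 24]{hewittross}. The
  bijection $\Hom(A,B) \to \Hom(B^{\vee}, A^{\vee})$ is a homeomorphism
  \cite[Cor. 2 to Thm. 4.2]{moskowitz}.

  \item[(F2)] Each compact subset of an LCA group lies in a compactly generated open subgroup. Each
  compactly generated LCA group has the form $\integers^a \times \reals^b \times K$ with $K$ compact
  \cite[Thms. 5.14, 9.8]{hewittross}; so its dual is a Lie group.

  \item[(F3)] The injective abstract abelian groups are the divisible ones. They are direct sums of
  copies of $\rationals$ and of the $\rationals_p/\integers_p$, and every abelian group embeds into one
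  of them \cite[Appendix A]{hewittross}.

  \item[(F4)] The adele ring $\adeles = \reals \times \finadeles$ has a character $\psi$ such that the
  pairing $\psi(xy)$ identifies $\adeles$ with $\adeles^{\vee}$, and the discrete subgroup $\rationals$
  with its own annihilator \cite[\S 4.1]{tate}.
\end{itemize}

We write $\Div \subseteq \LCA$ for the full subcategory of divisible groups, and $\Codiv$ for that of
\emph{codivisible} groups, i.\,e.\ groups with divisible dual. Quotients of divisible groups are
divisible; hence closed subgroups of codivisible groups are codivisible.

Categories of bounded complexes are denoted by $\Cb$, their homotopy categories by $\Kb$, and the total
$\Hom$-complex by $\Homb$. The group of cocycles $Z^n(X) \subseteq X^n$ carries the subspace topology.
Without further qualification, the terms `exact' and `quasi-isomorphism' and the symbol $\HH^n$ refer to
the underlying complexes of abstract groups.

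\begin{defn}
  i) A complex $X \in \Cb(\TAb)$ is \emph{locally exact} if the map $\partial: X^{n-1} \to Z^n(X)$ is
  open for all $n$. It is \emph{strictly exact} if it is exact and locally exact.

  ii) A \emph{strict quasi-isomorphism} is a chain map with strictly exact cone.
\end{defn}

The last two notions agree with those in \cite{hs, schneiders}. In $\Cb(\LCA)$, they are preserved by
duality, according to (F1). Part ii of the next lemma is a case of \cite[Prop. 1.2.14]{schneiders}; we
include the direct argument.

\begin{lemma} \label{formal}
  i) If $X \in \Cb(\TAb)$ has a locally exact subcomplex $Y$ that is open in each degree, then $X$ is
  locally exact.

  ii) Strictly exact complexes are stable under shifts, cones and homotopy equivalences.
\end{lemma}
\begin{proof}
  i) For each neighborhood of zero $W \subseteq X^{n-1}$, the set $\partial(W \cap Y^{n-1})$ is a
  neighborhood of zero in $Z^n(Y) = Z^n(X) \cap Y^n$, which is open in $Z^n(X)$.

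  ii) Strict exactness says that each cocycle has a primitive, which can be chosen in a prescribed
  neighborhood of zero if the cocycle is close enough to zero. Shifts preserve this. Let $(x,y)$ be a
  cocycle in the cone of a map $f: X \to Y$ of strictly exact complexes, the differential being
  $\partial(x,y) = (-\partial x, fx + \partial y)$. Solving first $\partial x' = x$ and then
  $\partial y' = y + fx'$, we get the primitive $(-x', y')$. Next, let $X$ be strictly exact, and let
  $u: X \to Y$, $v: Y \to X$ be chain maps with $\id_Y = uv + \partial h + h \partial$. Given a cocycle
  $y$ in $Y$, we solve $\partial x = vy$ and get the primitive $ux + hy$. By continuity, both recipes
  give small primitives for small cocycles.
\end{proof}

For $\mathsf{A} = \TAb$, $\LCA$, $\Div$ or $\Codiv$, we can therefore form the Verdier quotient
$\Db(\mathsf{A})$ of $\Kb(\mathsf{A})$ by the strictly exact complexes; it inverts the strict
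quasi-isomorphisms by a calculus of fractions. As in \cite{hs}, morphisms in such a quotient are allowed
to form a class.

\begin{lemma} \label{resolve}
  i) Each $B \in \Cb(\LCA)$ admits strict quasi-isomorphisms $C \to B \to D$ with $C \in \Cb(\Codiv)$
  and $D \in \Cb(\Div)$.

  ii) The triangulated functors $\Db(\Codiv) \to \Db(\LCA) \leftarrow \Db(\Div)$ are equivalences.
\end{lemma}
\begin{proof}
  By duality, it suffices to treat $\Div$. Abstract abelian groups have injective resolutions of length
  one by (F3). So the total complex of a Cartan--Eilenberg resolution \cite[Ch. XVII]{ce} provides a
  degreewise injective quasi-isomorphism from $B_{\disc}$ to a bounded complex $D$ of divisible groups.
  Give $D^n$ the group topology for which $B^n \to D^n$ is an open embedding. Then $D^n$ is an LCA
  group, and its differential is continuous, being so on $B^n$. The cone of $B \to D$ is exact, and it
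  contains the contractible cone of $\id_B$ as an open subcomplex. It is thus strictly exact by lemma
  \ref{formal}, which proves i.

  By i, every strict quasi-isomorphism out of an object of $\Kb(\Div)$ can be prolonged to one that ends
  in $\Kb(\Div)$. This is the usual criterion for the induced functor of localizations to be fully
  faithful \cite[Prop. III.2.10]{manin}. It is essentially surjective by i.
\end{proof}

\section{Topological $\Hom$ and open maps} \label{openness}

We will repeatedly use that a homomorphism is continuous once it is continuous on an open subgroup. Note
also that, by (F2), a neighborhood base of zero in $\Hom(A,B)$ is given by the sets
\begin{equation*}
  N(U,W) := \{ f \in \Hom(A,B) : f|_U \in W \},
\end{equation*}
where $U \subseteq A$ is a compactly generated open subgroup and $W$ is a neighborhood of zero in
$\Hom(U,B)$.

\begin{prop} \label{open}
  Let $\pi: B \to B'$ be an open surjection of LCA groups with divisible kernel, and let
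  $C \in \Codiv$. Then $\pi_*: \Hom(C,B) \to \Hom(C,B')$ is open.
\end{prop}
\begin{proof}
  The hypothesis on $\ker(\pi)$ enters only in step 3.

  1) Suppose that $C$ is compactly generated and that $B$, hence also $B'$, is a Lie group. By (F2), we
  may assume that $C$ is $\integers$, $\reals$ or compact. For $\integers$, the map $\pi_*$ is $\pi$.
  For $\reals$, it is the induced map of Lie algebras, a linear surjection of finite-dimensional real
  vector spaces. For compact $C$, its target is discrete, because some neighborhood of zero in $B'$
  contains no nonzero subgroup. So $\pi_*$ is open in each case.

  2) Suppose only that $C$ is compactly generated. Put $L := C^{\vee}$ and $Y := B^{\vee}$, and view
  $Y' := (B')^{\vee}$ as a closed subgroup of $Y$. By (F1), we have to show that the restriction map
  $\Hom(Y,L) \to \Hom(Y',L)$ is open. Let $N(U,W) \subseteq \Hom(Y,L)$ be given. Step 1 applies to
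  $U^{\vee} \to (U \cap Y')^{\vee}$ and shows that the restriction map
  $\Hom(U,L) \to \Hom(U \cap Y', L)$ is open. Hence every $f \in \Hom(Y',L)$ close enough to zero agrees
  on $U \cap Y'$ with some $g \in W$. Then $f$ and $g$ glue to a homomorphism $Y' + U \to L$, which
  extends to $Y$ since $L$ is divisible. This extension of $f$ equals $g$ on $U$, so it is continuous
  and lies in $N(U,W)$.

  3) In general, let $N(U,W) \subseteq \Hom(C,B)$ be given. As $U$ is codivisible, step 2 shows that
  every $f \in \Hom(C,B')$ close enough to zero satisfies $f|_U = \pi g$ for some $g \in W$. Since
  $\ker(\pi)$ is divisible, $\pi$ has a section $\sigma$ as a map of abstract groups, and
  $g - \sigma f|_U: U \to \ker(\pi)$ extends to an abstract homomorphism $h: C \to \ker(\pi)$. The lift
  $\sigma f + h$ of $f$ equals $g$ on $U$, so it is continuous and lies in $N(U,W)$.
\end{proof}

\begin{cor} \label{small}
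  If $X \in \Cb(\Div)$ is strictly exact and $C \in \Codiv$, then $\Homb(C,X)$ is locally exact. In
  particular, all cocycles close enough to zero are coboundaries.
\end{cor}
\begin{proof}
  The group of $n$-cocycles is $\Hom(C, Z^n(X))$. The map $X^{n-1} \to Z^n(X)$ is an open surjection,
  and its kernel is divisible, being the image of $X^{n-2}$.
\end{proof}

\begin{prop} \label{rules}
  Let $X \in \Cb(\Div)$ be strictly exact, and put $F(C) := \Homb(C,X)$ for $C \in \LCA$.

  i) $F$ turns open embeddings $U \to C$ into quasi-isomorphisms.

  ii) $F(C)$ is exact for $C = \rationals$, $\reals$, $\integers_p$ and $\adeles$.

  iii) If $C \in \Codiv$ is the topological product of LCA groups $C_i$, $i \in I$, then the
  projections $\pr_i$ induce a quasi-isomorphism $\bigoplus_i F(C_i) \to F(C)$.
\end{prop}
\begin{proof}
  i) The map $F(C) \to F(U)$ is surjective because the $X^n$ are divisible and $U$ is open. Its kernel
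  is the complex of all abstract homomorphisms from $C/U$ to $X$. Now $X_{\disc}$ is exact with
  divisible cocycle groups, hence contractible; so this kernel is exact.

  ii) For $C = \rationals$, apply i to $U = 0$. In the other cases, let $\varphi_k: C \to C$ be the
  multiplication by $1/k$ on $\reals$, by $p^k$ on $\integers_p$, and by $(1/k, k!)$ on
  $\reals \times \finadeles$. These are open embeddings, and they tend to zero uniformly on compact
  sets as $k \to \infty$. The three groups are codivisible; so for each cocycle $f$, corollary
  \ref{small} shows that $f \varphi_k$ is a coboundary for large $k$. By i, $f$ is then a coboundary
  too.

  iii) For finite $J \subseteq I$, let $e_J: C \to C$ replace the coordinates outside $J$ by zero. Any
  neighborhood of zero in $C$ contains the image of $\id - e_J$ once $J$ is large. For each cocycle $f$,
  the cocycles $f - f e_J$ therefore tend to zero uniformly. By corollary \ref{small}, $f$ is
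  cohomologous to $f e_J = \sum_{i \in J} (f|_{C_i}) \pr_i$ for large $J$; this is surjectivity on
  cohomology. Injectivity holds because $\sum_i f_i \pr_i = \partial g$ implies
  $f_i = \partial(g|_{C_i})$.
\end{proof}

Part i has a counterpart for extension groups in \cite[Thm. 14]{bello}. The case $C = \reals$ of
propositions \ref{open} and \ref{rules}.ii is the familiar lifting of one-parameter subgroups; cf.\
\cite[\S 3]{moskowitz} and \cite[Ch. 4]{hofmannmorris}.

\section{The derived $\Hom$-functor} \label{derived}

Let $E := [\rationals \to \adeles \to \solenoid]$, placed in degrees $-1, 0, 1$, where the second map
sends $x$ to the character $q \mapsto \psi(qx)$. By (F4), $E$ is strictly exact and isomorphic to its dual
complex $E^{\vee}$. Nonzero integers act on $E$ by automorphisms. Hence $E \in \Cb(\Div)$, and all
$\Hom$-complexes into or out of $E$ consist of rational vector spaces.

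\begin{defn} \label{cone}
  For $A, B \in \Cb(\LCA)$, consider the complex of discrete groups
  \begin{equation*}
    T(A,B) := \Homb(E,B)_{\disc} \otimes_{\rationals} \Homb(A,E)_{\disc}.
  \end{equation*}
  Let $R(A,B) \in \Cb(\TAb)$ be the cone of the chain map
  \begin{equation*}
    \mu: T(A,B) \longrightarrow \Homb(A,B), \qquad g \otimes f \longmapsto g \circ f.
  \end{equation*}
\end{defn}

For $A \in \Cb(\Codiv)$ and $B \in \Cb(\Div)$, this is exactly the complex of \cite[Def. 4.5]{hs}. The
operations $\Homb$, $\otimes$ and $\circ$ are compatible with homotopies, shifts and cones, so $R$ defines
a bifunctor $\Kb(\LCA)^{\op} \times \Kb(\LCA) \to \Kb(\TAb)$ of triangulated categories.

With the usual signs, transposition is an isomorphism $\Homb(A,B) \cong \Homb(B^{\vee}, A^{\vee})$ in
$\Cb(\TAb)$ by (F1), and $(g \circ f)^{\vee} = (-1)^{\deg f \deg g} f^{\vee} \circ g^{\vee}$. Using
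$E^{\vee} \cong E$ and exchanging the two factors of $T$, we obtain
\begin{equation} \label{duality}
  R(A,B) \cong R(B^{\vee}, A^{\vee}).
\end{equation}

\begin{prop} \label{acyclic}
  Let $C \in \Cb(\Codiv)$ and $D \in \Cb(\Div)$. If $C$ or $D$ is strictly exact, then so is $R(C,D)$.
\end{prop}
\begin{proof}
  1) By \eqref{duality}, we may assume that $D$ is strictly exact. The complex $C$ is built from its
  terms by finitely many shifts and cones, so lemma \ref{formal}.ii lets us assume that $C$ is a single
  group. Since $T(C,D)$ is discrete, the subcomplex $\Homb(C,D)$ of $R(C,D)$ is open. Hence $R(C,D)$ is
  locally exact, by corollary \ref{small} and lemma \ref{formal}.i. It remains to show that
  $\mu: T(C,D) \to \Homb(C,D)$ is a quasi-isomorphism.

  2) The three assertions of proposition \ref{rules} hold for $\Homb(-,D)$ and for $\Homb(-,E)$. They
  also hold for $T(-,D)$, since tensoring over $\rationals$ with a fixed complex preserves
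  quasi-isomorphisms and direct sums. By (F2), $C$ has an open subgroup $\reals^b \times K$ with $K$
  compact. The discrete group $K^{\vee}$ is divisible, so $K$ is a product of copies of $\solenoid$ and
  of the $\integers_p$ by (F3) and (F1). As $\mu$ is natural in $C$, assertions i and iii reduce us to
  the groups $C = \reals$, $\integers_p$ and $\solenoid$. For the first two, the source and the target
  of $\mu$ are both exact by assertion ii.

  3) Finally, we may replace $\solenoid$ by its shift $S := \solenoid[-1]$. This is a subcomplex of $E$;
  let $\iota: S \to E$ be the inclusion. Being compact and connected, $\solenoid$ has no nonzero
  morphism to $\rationals$ or to $\adeles$, and its endomorphism ring is $\rationals$ by duality. Thus
  $\Homb(S,E) = \rationals \cdot \iota$, and $\mu$ is simply the restriction map
  \begin{equation*}
    \iota^*: \Homb(E,D) \longrightarrow \Homb(S,D).
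  \end{equation*}
  This map is surjective, with kernel $\Homb([\rationals \to \adeles], D)$. The kernel is exact because
  $\Homb(\rationals, D)$ and $\Homb(\adeles, D)$ are, by proposition \ref{rules}.ii.
\end{proof}

\begin{thm}[Hoffmann--Spitzweck] \label{main}
  The restriction of $R$ to $\Cb(\Codiv)^{\op} \times \Cb(\Div)$ induces a bifunctor of triangulated
  categories
  \begin{equation*}
    \RHom: \Db(\LCA)^{\op} \times \Db(\LCA) \longrightarrow \Db(\TAb).
  \end{equation*}
  It comes with a morphism $s: \Homb(A,B) \to \RHom(A,B)$ in $\Db(\TAb)$, natural in
  $A, B \in \Cb(\LCA)$.
\end{thm}
\begin{proof}
  By proposition \ref{acyclic}, $R$ descends to a bifunctor of triangulated categories
  $\Db(\Codiv)^{\op} \times \Db(\Div) \to \Db(\TAb)$. We obtain $\RHom$ by transporting it along the
  equivalences of lemma \ref{resolve}. Thus $\RHom(A,B) = R(C,D)$ for chosen resolutions $C \to A$ and
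  $c: B \to D$, and we let $s$ be the composition
  \begin{equation*}
    \Homb(A,B) \longrightarrow \Homb(C,D) \hookrightarrow R(C,D).
  \end{equation*}

  To check naturality, let $b: B \to B'$ be a chain map and $c': B' \to D'$ the chosen resolution. The
  calculus of fractions and lemma \ref{resolve}.i provide $D'' \in \Cb(\Div)$, a chain map
  $g: D \to D''$ and a strict quasi-isomorphism $t: D' \to D''$ such that $gc$ is homotopic to $tc'b$.
  Then $\RHom(A,b) = t_*^{-1} g_*$, and $g_* s = t_* s b_*$ holds in $\Kb(\TAb)$. So $s$ is natural in
  $B$; the argument for $A$ is dual.
\end{proof}

We close by recovering \cite[Prop. 4.12.i]{hs}. As in that paper, the reason is that the correction term
disappears in the limit over all resolutions.

\begin{cor}
  For $A, B \in \Cb(\LCA)$, there are natural isomorphisms of abstract groups
  $\HH^n(\RHom(A,B)) \cong \Hom_{\Db(\LCA)}(A, B[n])$.
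\end{cor}
\begin{proof}
  Let $B \to D$ run through the filtered category of strict quasi-isomorphisms in $\Kb(\LCA)$ with
  $D \in \Cb(\Div)$. The calculus of fractions and lemma \ref{resolve}.i give
  \begin{equation*}
    \varinjlim \HH^n(\Homb(Y,D)) = \Hom_{\Db(\LCA)}(Y, B[n])
  \end{equation*}
  for every $Y \in \Cb(\LCA)$. For $Y = E$, this is zero because $E$ is strictly exact. Fix a
  codivisible resolution $C \to A$. The K\"unneth formula over $\rationals$ now shows
  $\varinjlim \HH^n(T(C,D)) = 0$ for all $n$, so the long exact sequence of the cone yields
  \begin{equation*}
    \Hom_{\Db(\LCA)}(A, B[n]) \cong \varinjlim \HH^n(\Homb(C,D)) \cong \varinjlim \HH^n(R(C,D)).
  \end{equation*}
  All transition maps in the last limit are isomorphisms by proposition \ref{acyclic}.
\end{proof}

\end{document}
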